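\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\OO{{\mathcal O}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\fZ{{\mathfrak Z}}
\def\bm{{\mathbf m}}
\def\bd{{\mathbf d}}
\def\rhobar{{\overline{\rho}}}
\def\pibar{{\overline{\pi}}}
\def\sbar{{\overline{\sigma}}}
\def\Mbar{{\overline{M}}}
\def\Xbar{{\overline{X}}}
\def\Ybar{{\overline{Y}}}
\def\Zbar{{\overline{Z}}}
\def\unif{\varpi}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}{\operatorname{gen}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The modified mod $p$ correspondence for $\GL_n$]{On the modified mod $p$ local Langlands correspondence for $\GL_n$ at arbitrary primes}
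\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70 (Primary), 22E50 (Secondary)}
\maketitle

We determine the modified mod $p$ local Langlands correspondence of~\cite{EH} for $\GL_2$ and $\GL_3$ over an $\ell$-adic field at every prime $p\neq\ell$, including $p=2$, and for $\GL_n$ whenever the residue cardinality has order at least $n/2$ modulo $p$. For all $n$ and $p$ we decide exactly when it sees more than the monodromy.

\section{Introduction}

Let $F$ be a finite extension of $\QQ_\ell$ with residue field of order $q$, let $p\ne\ell$ be any prime, and put $k=\overline{\mathbb F}_p$. In~\cite{EH}, Theorem 5.1.5, Emerton and Helm attach to each continuous $\rhobar:G_F\to\GL_n(k)$ a finite length smooth representation $\pibar(\rhobar)$ of $\GL_n(F)$. (They work over finite fields; we extend scalars.) The definition involves all lifts of $\rhobar$ at once. It was made explicit for $n=2$ and odd $p$ in~\cite{EH}, section 5.2, and in~\cite{H1}. In the hardest case, $q\equiv1$ mod $p$, Helm found that $\pibar(\rhobar)$ remembers the class of a self-extension of a character (\cite{H1}, Theorem 4.8), and he proposed studying this sensitivity for larger $n$. In this paper we remove the hypothesis on $p$ and let $n$ be arbitrary.

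We first recall the construction. A finite length representation is \emph{essentially AIG} if its socle is absolutely irreducible and generic, and no other constituent is generic. Those with a given socle embed, uniquely up to scalars, in a common envelope (\cite{EH}, section 3.2), so we may speak of inclusions and sums among them. For a lift $\rho$ of $\rhobar$, the Breuil--Schneider representation $\pi(\rho)$ is the product of the generalized Steinberg representations $\St(\Delta)$ attached to the segments of the Frobenius-semisimplification of $\rho$, in an order making it essentially AIG (\cite{BS}; \cite{EH}, sections 4.2 and 4.3). Up to homothety it has a unique lattice $\pi(\rho)^\circ$ whose reduction $\pibar^\circ(\rho)$ is essentially AIG (\cite{EH}, Proposition 3.3.2). The socle $\pibar^{\gen}$ of this reduction depends only on $\rhobar^{\rm ss}$, and
\begin{equation}\label{eq:def}
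\pibar(\rhobar)=\sum_{\rho\ \text{lifting}\ \rhobar}\pibar^\circ(\rho).
\end{equation}

Let $\omega$ be the cyclotomic character. A \emph{line} is the set of twists $\sbar\otimes\overline\omega^i$ of an irreducible representation $\sbar$ of $G_F$ over $k$; by~\cite{V2} we may also view it as a set of supercuspidal representations. The \emph{weight} of $\rhobar$ on a line is the least multiplicity in $\rhobar^{\rm ss}$ of a member of the line. A cuspidal representation is \emph{periodic} if its supercuspidal support contains a whole line. A \emph{segment} is a sequence $(\sbar,\sbar\overline\omega^{-1},\dots,\sbar\overline\omega^{1-a})$. The monodromy of $\rhobar$ is recorded by a multisegment $\lambda(\rhobar)$: the $j$th terms of its segments are the $G_F$-constituents of the $j$th layer of the socle filtration of $\rhobar|_{I_F}$.

To a multisegment $\lambda$ we attach a representation $\pibar(\lambda)$, by lifting its segments and forming $\pibar^\circ$. The unramified twists used in the lifts turn out not to matter (Theorem~\ref{thm:rigid}). Our main results are as follows; none of them restricts $p$.
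\begin{enumerate}
\item For every $\rhobar$ we have $\pibar(\lambda(\rhobar))\subseteq\pibar(\rhobar)$, and each constituent of the quotient has at least two periodic members in its cuspidal support. In particular equality holds if $\rhobar$ has weight at most one on every line (Theorem~\ref{thm:general}).
\item Among the $\rhobar$ with a given semisimplification, $\pibar(\rhobar)$ depends only on $\lambda(\rhobar)$ if, and only if, all weights are at most one (Theorem~\ref{thm:sharp}).
\item If $\rhobar^{\rm ss}$ is twice a line, the quotient in (1) is zero or irreducible. We say which, and determine the extension. When the quotient is nonzero, $\pibar(\rhobar)$ determines $\rhobar$ (Theorem~\ref{thm:two}). This contains Theorem 4.8 of~\cite{H1}, and settles $\GL_2$ at $p=2$, where the answer has a different shape (Corollary~\ref{cor:p2}).
\item Together with one further case (Theorem~\ref{thm:three}), this describes the whole correspondence for $n\le\max(3,2e_0)$, where $e_0$ is the order of $q$ modulo $p$. For every $n$ it covers all $\rhobar$ whose constituents have multiplicity at most two.
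\end{enumerate}
For the remaining $\rhobar$ we do not obtain a closed form. There we have only (1), and a Galois-theoretic formula that still runs over lifts (Proposition~\ref{prop:flags}). When $q\equiv 1$ mod $p$ that formula involves limits of $S_n$-orbits of $n$-tuples of points of a plane, of the kind studied in~\cite{Hai}.

Helm tells extensions apart by their Jacquet modules. We do the same in all ranks, using the integral Bernstein center~\cite{H2,H3,HM} to encode an essentially AIG representation by a family of ideals. Jacquet and Whittaker functors are combined in a similar way in Moss's work on the universal unramified module~\cite{Mo}. Reductions of Whittaker lattices in standard modules were studied by Kurinczuk and Matringe~\cite{KM} and by Droschl~\cite{Dr}. Sections 2 and 3 set up the method, section 4 constructs $\pibar(\lambda)$, and sections 5 to 8 prove (1) to (4) in turn.

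Let $W$ be the ring of integers of $W(k)[1/p](\sqrt q)$. We write $\OO$ for the ring of integers of a finite extension $K$ of $W[1/p]$, enlarged when necessary, and $\unif$ for a uniformizer. Lifts are defined over finite extensions of $\ZZ_p$ and regarded over $\OO$. Parabolic induction (written $\times$) and restriction are normalized and use upper triangular parabolics, $\omega$ corresponds to $|\cdot|$, and we suppress the twist by $|\det|^{(1-n)/2}$ made in~\cite{EH}.

\section{Reduction to a line}

We use the following facts on representations over $k$, due to Vign\'eras~\cite{V1}; see also~\cite{MS}, sections 5 to 9.
\begin{itemize}
\item[(a)] Cuspidal irreducible representations are generic, and are supercuspidal or periodic.
\item[(b)] Suppose no member of a cuspidal support $\mathfrak s_1$ is a twist of a member of $\mathfrak s_2$ by a power of $|\det|$. Then the irreducible representations with cuspidal support $\mathfrak s_1+\mathfrak s_2$ are exactly the $\tau_1\times\tau_2$, with $\tau_i$ irreducible of cuspidal support $\mathfrak s_i$.
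\item[(c)] For pairwise unlinked segments of a line, all avoiding one of its members, the product of the reductions of the $\St(\Delta)$ is irreducible.
\item[(d)] The Grothendieck ring of all the $\GL_n(F)$ is a polynomial ring on the reductions of Zelevinsky's representations $\langle\Delta\rangle$, one for each segment.
\end{itemize}

Let $I'$ be the kernel of a surjection $I_F\to\ZZ_p$. Let $\theta$ be an irreducible $k$-representation of $I'$, let $G_L\subseteq G_F$ be its stabilizer, and let $Q$ be the residue cardinality of $L$. The group $G_L/I'$ is topologically generated by a generator $\gamma$ of its inertia subgroup $\ZZ_p$ and a Frobenius element $\Phi$, with $\Phi\gamma\Phi^{-1}=\gamma^Q$. By~\cite{CHT}, section 2.4.4, $\theta$ lifts to characteristic zero, and the lift extends to a representation $\tilde\theta$ of $G_L$, which we fix. Moreover, representations of $G_F$ decompose functorially as sums, over the conjugacy classes of $\theta$, of representations $\Ind_{G_L}^{G_F}(\tilde\theta\otimes M)$ with $M$ a representation of $G_L/I'$, and this is an equivalence of categories. We identify such a summand with $M$. Let $\sigma_t$ correspond to the character $\gamma=1$, $\Phi=t$. Then $\sigma_t\otimes\omega=\sigma_{Qt}$, and the irreducible representations over $k$ containing $\theta$ are the $\sbar_t$. Their lines have $e$ elements, where $e$ is the order of $Q$ modulo $p$.

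Let $\epsilon\in\ZZ_p^\times$ be the Teichm\"uller lift of $Q$, and put
$$Y=\frac1e\sum_{i\in\ZZ/e}\epsilon^{-i}(\gamma^{\epsilon^i}-1),\qquad Z=Y^e.$$
Since $Y\equiv\gamma-1$ modulo $(\gamma-1)^2$, we have $\ZZ_p[[\gamma-1]]=\ZZ_p[[Y]]$. Write $\Phi=\Phi_s(1+X)$ as the product of its prime-to-$p$ and pro-$p$ parts. These raise $\gamma$ to the powers $\epsilon$ and $Q/\epsilon$. Hence $\Phi_sY\Phi_s^{-1}=\epsilon Y$, and
\begin{equation}\label{eq:rel}
(1+X)Y=Yh(Z)(1+X)
\end{equation}
for a power series $h\in\ZZ_p[[Z]]$ with $h(0)=Q/\epsilon\equiv1$ mod $p$. Grouping the eigenvalues of $\Phi_s$ into cosets of $\langle\epsilon\rangle$, we see that $\rhobar$ is a direct sum of pieces $\rhobar_{\mathcal L}$ supported on single lines $\mathcal L$, and that its lifts are the direct sums of lifts of the pieces.

\begin{lemma}\label{lem:product}
A product of essentially AIG representations supported on distinct lines is essentially AIG, and $\pibar(\rhobar)$ is the product of the $\pibar(\rhobar_{\mathcal L})$.
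\end{lemma}
\begin{proof}
By Frobenius reciprocity, each irreducible subrepresentation of $\pi_1\times\dots\times\pi_r$ has $\bigotimes\soc\pi_i$ as a constituent of its Jacquet module. By the geometric lemma this constituent occurs once in the Jacquet module of the product. So the socle is irreducible. By (b) it is the product of the $\soc\pi_i$, which is generic. Multiplicativity of Whittaker functionals shows that no other constituent is generic. It follows that $\pi(\rho)^\circ$ is the product of the $\pi(\rho_{\mathcal L})^\circ$, and we sum over lifts.
\end{proof}

We may therefore fix a line, and after an unramified twist of $\tilde\theta$ assume that it is $\{\sbar_{Q^i}\}$. A representation on this line is a graded module $M=\bigoplus_{i\in\ZZ/e}M_i$, with $\Phi_s=\epsilon^i$ on $M_i$, together with residually nilpotent operators $X$ of degree $0$ and $Y$ of degree $1$ satisfying~\eqref{eq:rel}. We write $X_i,Y_i,Z_i$ for the restrictions to $M_i$, and $\Mbar$ for the module of $\rhobar$. Its dimension vector $(\dim\Mbar_i)_i$ encodes $\rhobar^{\rm ss}$. Put $\delta=(1,\dots,1)$. The segments of $\lambda(\rhobar)$ are the graded Jordan blocks of $\Ybar$, read starting from the kernel.

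Call $M$, in characteristic zero, \emph{unipotent} if $\gamma$ is unipotent on it. Its segments then consist of representations $\sigma_t$, and they reduce to a multisegment, the \emph{type} of $M$. The next lemma produces a minimally ramified lift in the sense of~\cite{CHT}.

\begin{lemma}\label{lem:minimal}
Every $\Mbar$ has a unipotent lift of type $\lambda(\rhobar)$.
\end{lemma}
\begin{proof}
Write $\Mbar=\bigoplus_j(k[Y]/Y^{a_j})v_j$ with the $v_j$ homogeneous, and put $M=\bigoplus_j(\OO[Y]/Y^{a_j})v_j$. Lift $(1+\Xbar)v_j$ to an element $w_j$ of the same degree killed by $Y^{a_j}$. Now let $1+X$ send $g(Y)v_j$ to $g(Yh(Z))w_j$.
\end{proof}

\section{Jacquet ideals}

Let $n_0=\dim\sigma_t$, and let $\fZ_m$ be the center, over $W$, of the block of $\GL_{mn_0}(F)$ that contains the representations supported on our line. It is a reduced, flat, finitely generated $W$-algebra. Consider the $W$-scheme of pairs $(\Phi,\gamma)\in\GL_m^2$ with $\Phi\gamma\Phi^{-1}=\gamma^Q$, and its connected component on whose $k$-points $\gamma$ is unipotent. The main theorem of~\cite{H3} and~\cite{HM} identifies $\fZ_m$ with the ring of conjugation-invariant functions on this component, in such a way that $f$ acts on an irreducible representation in characteristic zero by its value on the Langlands parameter. The value of $f$ at a point over a field depends only on its semisimplification.

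For a composition $\bm=(m_1,\dots,m_s)$ of $m$, with zeros allowed, put $\fZ_\bm=\bigotimes\fZ_{m_i}$. Let $D_\bm(V)$ be the Whittaker coinvariants of the Jacquet module of $V$ for the Levi subgroup $\prod\GL_{m_in_0}(F)$. This is an exact functor to $\fZ_\bm$-modules, compatible with change of coefficients. By (a), each irreducible $V$ has $D_\bm(V)\neq0$ for some $\bm$.

Let $\pi^*$ be the smooth dual of $\pi$, twisted by $g\mapsto{}^tg^{-1}$. This duality fixes irreducible representations in characteristic zero, reverses products, and preserves cuspidal supports.

\begin{lemma}\label{lem:cyclic}
Let $\pi$ be essentially AIG over $k$, or a lattice $\pi(\rho)^\circ$. Then $D_\bm(\pi^*)$ is a cyclic $\fZ_\bm\otimes\OO$-module.
\end{lemma}
\begin{proof}
Let $\Gamma_m$ be the component in our block of the representation compactly induced from a generic character. The representation $\pi^*$ is co-Whittaker: it is admissible, its Whittaker coinvariants are free of rank one, and those of any nonzero quotient are nonzero. By~\cite{H2}, Theorem 6.3, it is a quotient of $\Gamma_m\otimes\OO$, and the Whittaker coinvariants of $\Gamma_m$ are free of rank one over $\fZ_m$. The Jacquet module of the compactly induced representation is the analogous representation of the Levi subgroup (\cite{BH}, section 2; the proof, that only the open Bruhat cell contributes, works over $W$). Thus $D_\bm(\Gamma_m)$ is free of rank one over $\fZ_\bm$.
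\end{proof}

For $\pi$ essentially AIG over $k$, the \emph{Jacquet ideal} $J_\bm(\pi)\subseteq\fZ_\bm\otimes k$ is the annihilator of $D_\bm(\pi^*)$. This module is supported at points given by sequences $\bd=(d_1,\dots,d_s)$ of dimension vectors. We write $D_\bd$ for the summand at $\bd$, and $J_\bd(\pi)$ for its annihilator, which we may also view in the completed local ring at $\bd$.

\begin{lemma}\label{lem:compare}
Let $\pi,\pi'$ be essentially AIG with the same socle. Then $J_\bd(\pi+\pi')=J_\bd(\pi)\cap J_\bd(\pi')$, and
$$\dim D_\bd\big(((\pi+\pi')/\pi)^*\big)=\dim J_\bd(\pi)/J_\bd(\pi+\pi').$$
In particular $\pi'\subseteq\pi$ if, and only if, $J_\bd(\pi)\subseteq J_\bd(\pi')$ for all $\bd$.
\end{lemma}
\begin{proof}
The representation $(\pi+\pi')^*$ embeds in $\pi^*\oplus\pi'^*$ and surjects onto each summand. This gives the first claim. By Lemma~\ref{lem:cyclic}, $\dim D_\bd(\pi^*)$ is the codimension of $J_\bd(\pi)$, and likewise for $\pi+\pi'$. The rest follows by exactness.
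\end{proof}

For a lift $M$, let $B_\bm(M)=\prod_\bd B_\bd(M)$ be the image of $\fZ_\bm\otimes\OO$ in the endomorphisms of $D_\bm(\pi(M)^*)$. By Lemma~\ref{lem:cyclic} it is isomorphic to $D_\bm(\pi(M)^{\circ*})$, so
\begin{equation}\label{eq:J}
J_\bd(M):=J_\bd(\pibar^\circ(M))=\ker\big(\fZ_\bm\otimes k\to B_\bd(M)\otimes k\big).
\end{equation}

Write $\pi(M)^*=\St(\Delta_1)\times\dots\times\St(\Delta_r)$. Twist the $j$th factor by an unramified character that multiplies $\Phi$ by an indeterminate $T_j$. This gives a family $\Pi$ over $K[T_1^{\pm1},\dots,T_r^{\pm1}]$, after harmlessly adjoining roots of the $T_j$. A \emph{cutting} of shape $\bm$ divides each segment into $s$ consecutive, possibly empty, pieces, so that the $i$th pieces have total rank $m_i$. By the geometric lemma and~\cite{Z}, section 9, $D_\bm(\Pi)$ has a filtration with one free quotient of rank one for each cutting. On that quotient $\fZ_{m_i}$ acts by evaluation at the sum of the twisted $i$th pieces. In particular $B_\bm(M)$ is finite and free over $\OO$, of rank the number of cuttings.

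Call $M$ \emph{multiplicity free} if the absolutely irreducible constituents of $M_K$ are distinct. A \emph{flag} of shape $\bd$ is a chain of subrepresentations $0=M^0\subseteq\dots\subseteq M^s=M_K$ in which $M^i/M^{i-1}$ has dimension vector $d_i$. Its graded pieces define an $\OO$-point of $\fZ_\bm$.

\begin{prop}\label{prop:flags}
If $M$ is multiplicity free, then $B_\bd(M)$ is the image of $\fZ_\bm\otimes\OO$ in the ring of functions on the finite set of flags of shape $\bd$. For every $\rhobar$,
$$J_\bd(\pibar(\rhobar))=\bigcap_M J_\bd(M),$$
where $M$ runs over the multiplicity free lifts of $\Mbar$.
\end{prop}
\begin{proof}
In the multiplicity free case cuttings correspond to flags and give distinct characters of $\fZ_\bm$. This proves the first claim. For the second, by~\eqref{eq:def} and Lemma~\ref{lem:compare}, it suffices to replace a given lift $M$ by a multiplicity free lift with the same Jacquet ideals.

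The unipotent part $u$ of $\Phi$ on $M_K$ lies in the automorphism group of the Frobenius-semisimplification. This group is connected, so $u$ lies in a Borel subgroup. A maximal torus of that subgroup acts by scalars $x=(x_1,\dots,x_r)$ on the summands of a decomposition into segments. For $x$ near $1$, the pair $(\Phi x,\gamma)$ is a lift $M_x$ of $\Mbar$. If $x$ is also general, then $ux$ is conjugate to $x$ in the Borel subgroup, $M_x$ is multiplicity free, and the specialization $\Pi_x$ is irreducible and equal to $\pi(M_x)^*$.

Choose $v\in D_\bm(\Pi)$ whose value at $1$ generates $D_\bm(\pi(M)^{\circ*})$. Choose $f_1=1,f_2,\ldots\in\fZ_\bm\otimes\OO$ mapping to a basis of $B_\bm(M)$. For $x$ near $1$ the $f_iv(x)$ form a basis of $D_\bm(\Pi_x)$. In this basis the matrices of a finite set of generators of $\fZ_\bm$ vary continuously, so they are integral and congruent to their values at $1$. The $\OO$-span of the basis is then $(\fZ_\bm\otimes\OO)v(x)\cong B_\bm(M_x)$, and it has the same reduction as $B_\bm(M)$.
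\end{proof}

\section{Lattices in standard modules}

Put $\Lambda_m=W[t_1^{\pm1},\dots,t_m^{\pm1}]^{S_m}$ and $\Lambda_\bm=\bigotimes\Lambda_{m_i}$. Evaluation at $\bigoplus\sigma_{t_i}$ gives a map $\fZ_m\to\Lambda_m$. It is surjective, as one sees from the characteristic polynomial of $\Phi$.

Let $A=W[T_1^{\pm1},\dots,T_r^{\pm1}]$, fix integers $a_j\ge0$, and consider the $r$ lists
$$T_j,\ Q^{-1}T_j,\ \dots,\ Q^{1-a_j}T_j.$$
A cutting of shape $\bm$ collects the $i$th pieces into a multiset $E_i$ of size $m_i$, and so defines an $A$-point of $\Lambda_\bm$. Let $B$ be the image of $\Lambda_\bm\otimes A$ in the ring of $A$-valued functions on the cuttings. The points are distinct, so the generic rank of $B$ is the number of cuttings.

\begin{lemma}\label{lem:special}
Suppose that $B$ is free over $A$. Let $M$ be unipotent, with segments obtained from the lists by a specialization $x:A\to\OO$. Then $B_\bm(M)=B\otimes_{A,x}\OO$.
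\end{lemma}
\begin{proof}
Take for $\Pi$ the family given by the lists. The module $D_\bm(\Pi)$ is torsion free, and generically it is the direct sum of the distinct characters given by the cuttings. So $\fZ_\bm\otimes A$ acts on it through $B$. Specializing gives a surjection $B\otimes_{A,x}\OO\to B_\bm(M)$ of free modules of the same rank.
\end{proof}

The induction in the next proof is modeled on the exact sequences for fusion products of $\mathfrak{sl}_2$-modules~\cite{FF}. The passage to codimension one is familiar from~\cite{GKM}.

\begin{prop}\label{prop:free}
The ring $B$ is free over $A$.
\end{prop}
\begin{proof}
For $\Sigma\subseteq\{1,\dots,r\}$, define $B_\Sigma$ in the same way, using only the cuttings in which the lists outside $\Sigma$ have empty first piece. We show that every $B_\Sigma$ is free, by induction on $s$ and then on $m_1+|\Sigma|$. This is clear if $s\le1$ or if there are no such cuttings. If $m_1=0$ it follows by induction on $s$.

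Otherwise renumber so that $1\in\Sigma$ and $a_1\ge a_j$ for all $j\in\Sigma$. Split the cuttings into the set $C'$ where the first piece of list $1$ is nonempty, and its complement $C''$. Let $B'$ and $B''$ be the corresponding quotients of $B_\Sigma$. The ring $B''=B_{\Sigma\setminus\{1\}}$ is free by induction. So is $B'$: adjoining the constant $T_1$ to a multiset does not change the $A$-algebra generated by its symmetric Laurent polynomials, so $B'$ is the ring obtained by deleting the first entry of list $1$ and lowering $m_1$ by one.

The function $f=\prod_{t\in E_1}(T_1-t)$ vanishes on $C'$ and nowhere on $C''$. Hence $fB_\Sigma\cong B''$, and it suffices to show that $fB_\Sigma$ is the kernel of $B_\Sigma\to B'$. So let $g\in\Lambda_\bm\otimes A$ vanish on $C'$. We must show that $g/f$, as a function on $C''$, lies in $B''$. As $B''$ is free and $A$ is normal, we may localize at a prime $\mathfrak p$ of height one. Then $f$ is a unit unless
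$$\mathfrak p=(T_1-Q^{-b}T_j),\qquad j\in\Sigma\setminus\{1\},\quad 0\le b<a_j.$$

Fix such a $\mathfrak p$. Sort $C''$ by the lengths $c=(0,c_2,\dots,c_r)$ of the first pieces. The multisets $E_1(c)$ remain distinct modulo $\mathfrak p$, because $T_2,\dots,T_r$ remain independent. By the Chinese remainder theorem $B''_{\mathfrak p}=\prod_cB^c_{\mathfrak p}$, where $B^c$ is the ring of shape $(m_2,\dots,m_s)$ for what is left of the lists. Each $B^c$ is free by induction. On the factor indexed by $c$, the function $f$ is a unit of $A_{\mathfrak p}$ if $c_j\le b$, and a uniformizer if $c_j>b$. It remains to show that $g(E_1(c),-)\in\mathfrak pB^c$ in the second case.

Define $c'$ by $c'_1=c_j-b$, $c'_j=b$, and $c'_i=c_i$ otherwise. This is allowed since $a_j\le a_1$, and $E_1(c')\equiv E_1(c)$ modulo $\mathfrak p$. The cuttings with first pieces $c'$ lie in $C'$, so $g(E_1(c'),-)$ is zero in $B^{c'}$. Let $x$ be a general point of the hypersurface $\mathfrak p$, with coordinates in $Q^\ZZ(1+p\ZZ_p)$. Let $V$ and $V'$ be unipotent representations whose segments are the specializations at $x$ of what is left after removing $c$ and $c'$.

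In $V$ the $j$th segment is contained in the first, since $b<c_j$ and $a_j\le b+a_1$. No other two segments interact. Thus $\pi(V)$ is irreducible and generic. It has the same supercuspidal support as $\pi(V')$, so it is the socle of $\pi(V')$. The specialization of $g(E_1(c),-)$ kills $D_{(m_2,\dots,m_s)}(\pi(V')^*)$, and hence also its quotient $D_{(m_2,\dots,m_s)}(\pi(V)^*)$. By Lemma~\ref{lem:special} it vanishes in $B^c\otimes_{A,x}\OO$. Since $B^c$ is free and the points $x$ are Zariski dense in the hypersurface, $g(E_1(c),-)$ lies in $\mathfrak pB^c$.
\end{proof}

\begin{thm}\label{thm:rigid}
For $M$ unipotent of type $\lambda$, the representation $\pibar(\lambda):=\pibar^\circ(M)$ depends only on $\lambda$. Its semisimplification determines $\lambda$.
\end{thm}
\begin{proof}
We have $B_\bm(M)\otimes k=B\otimes_{A,\overline x}k$, and this depends only on $\lambda$. Now apply~\eqref{eq:J} and Lemma~\ref{lem:compare}.

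In the Grothendieck ring, $\St(\Delta)$ is $\pm\langle\Delta\rangle$ plus a polynomial in the $\langle\Delta'\rangle$ for shorter segments $\Delta'$ (\cite{Z}, section 9). By (d), the reductions of the $\St(\Delta)$ are algebraically independent. The class of $\pibar(\lambda)$ is the monomial in them indexed by $\lambda$.
\end{proof}

For a multisegment meeting several lines, we let $\pibar(\lambda)$ be the product over the lines. In weight zero the Breuil--Schneider formula itself survives reduction.

\begin{prop}
Suppose that $\lambda$ avoids the vertex $0\in\ZZ/e$. Write its segments as intervals $[a_j,b_j]\subseteq[1,e-1]$ with $a_1\ge\dots\ge a_r$. Then, with $\St$ taken over $k$,
$$\pibar(\lambda)\cong\St[a_1,b_1]\times\dots\times\St[a_r,b_r].$$
\end{prop}
\begin{proof}
The product is the reduction of a lattice in $\pi(M)$, for general $M$ of type $\lambda$. So we need only show that its socle is irreducible and generic. The representation $\St[a,b]$ embeds in $\St[a+1,b]\times[a]$, and by (c) the factor $[a]$ commutes with each $\St[a,b']$. Applying this to $a=a_r$ and continuing upwards, we embed the product in $[e-1]^{\times d_{e-1}}\times\dots\times[1]^{\times d_1}$, where $d$ is the dimension vector. Each $[i]^{\times d_i}$ is irreducible, so the argument of Lemma~\ref{lem:product} shows that this last representation has irreducible socle. Applying the same embedding to the unlinked multisegment of dimension vector $d$ shows, by (c), that this socle is generic.
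\end{proof}

We now compare different $\lambda$. View a multisegment as a multiset of intervals of $\ZZ$ that is stable under translation by $e$. Let $r_\lambda[i,j]$ be the number of intervals containing $[i,j]$; this is the rank of $Y^{j-i}$ in degree $i$. Write $\lambda\le\mu$ if $r_\lambda\le r_\mu$, with equality when $i=j$. This is the closure order on nilpotent orbits of the cyclic quiver~\cite{Ke}.

\begin{lemma}\label{lem:monotone}
If $\lambda\le\mu$, then $\pibar(\mu)\subseteq\pibar(\lambda)$.
\end{lemma}
\begin{proof}
Suppose that $\mu$ contains $[a,d]$ and $[c,b]$, where $a<c\le b+1$ and $b<d$; the empty interval $[b+1,b]$ is always allowed. Replacing these and their translates by $[a,b]$ and $[c,d]$ gives a multisegment $\mu'$. Lift these four segments using the $\sigma_{Q^i}$, and give the others general parameters. The representation $\pi$ for $\mu$ is then irreducible and generic, so it is the socle of the one for $\mu'$. Intersecting it with the distinguished lattice gives $\pibar(\mu)\subseteq\pibar(\mu')$.

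It thus suffices, when $g=r_\mu-r_\lambda\ne0$, to find such a move with $\lambda\le\mu'$. The move subtracts from $r_\mu$ the indicator functions of the rectangle $R=[a,c)\times(b,d]$ and of its translates by multiples of $(e,e)$. Take $[a,d]$ of maximal length with $g[a,d]>0$. Then $a<d$, and $[a,d]$ occurs in $\mu$ by inclusion--exclusion. Choose $c\le b+1$ so that $R$ is maximal subject to $g>0$ on $R$.

If $c\le b$, maximality gives $(i,j)\in R$ with $g[i,b]=g[c,j]=0$. The number of intervals $[c',b']$ with $i<c'\le c$ and $b\le b'<j$ is $r[c,b]-r[i,b]-r[c,j]+r[i,j]$. This is larger for $\mu$ than for $\lambda$, so $\mu$ contains such an interval. Shrinking $R$, we may assume in all cases that $[c,b]$ is empty or occurs in $\mu$.

While both sides of $R$ exceed $e$, replace $[c,b]$ by $[c+e,b+e]$. The new rectangle lies in $R\cup(R+(e,e))$, so $g$ is still positive on it. When this stops, the translates of $R$ are disjoint, and so $\lambda\le\mu'$.
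\end{proof}

\section{Arbitrary lifts}

\begin{lemma}\label{lem:one}
Let $\lambda=\lambda(\rhobar)$, and let $M$ be a multiplicity free lift of $\Mbar$. Suppose that each of $d_2,\dots,d_s$ has a zero entry. Then $J_\bd(\pibar(\lambda))\subseteq J_\bd(M)$.
\end{lemma}
\begin{proof}
Write $M_K=M'\oplus M''$, where $Y$ is invertible on $M'$, and $M''$ is unipotent, of type $\mu$ say. Every subquotient of $M'$ has dimension vector a multiple of $\delta$; let that of $M'$ be $w\delta$. Hence $M'\subseteq M^1$ for every flag of shape $\bd$. We may assume that such flags exist. They correspond to the flags in $M''$ of shape $\bd'=(d_1-w\delta,d_2,\dots,d_s)$. Let $\bm$ and $\bm'$ be the compositions underlying $\bd$ and $\bd'$.

For a representation $U$ over $\OO$ of dimension vector $w\delta$, adding $U$ to the first argument defines a map $\fZ_\bm\otimes\OO\to\Lambda_{\bm'}\otimes\OO$. The characteristic polynomial of $\Phi$ shows that it is surjective. Its reduction $\alpha$ is independent of $U$, since it can be computed on $k$-points and $\overline U^{\rm ss}$ is fixed. Viewing the Jacquet ideals of unipotent representations in $\Lambda_{\bm'}\otimes k$, we get
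$$J_\bd(M)=\alpha^{-1}J_{\bd'}(\pibar(\mu)).$$

Let $N\subseteq\Mbar$ be the reduction of $M\cap M'$. Ranks can only drop under reduction, so the Jordan type of $\Ybar$ on $\Mbar/N$ is at most $\mu$. Let $N_0$ be the limit of $N$ under a one-parameter group that scales the Jordan blocks of $\Mbar$ with distinct weights. Then $N_0$ is a sum of initial pieces of the blocks. Ranks on the quotient can again only drop, so the Jordan type $\lambda'$ of $\Mbar/N_0$ satisfies $\lambda'\le\mu$.

Take a multiplicity free unipotent $V$ of type $\lambda$, and let $V'\subseteq V$ consist of the same initial pieces. Then $V/V'$ has type $\lambda'$. Restricting functions to the flags with $V'\subseteq V^1$, and applying Lemma~\ref{lem:monotone}, gives
$$J_\bd(\pibar(\lambda))\subseteq\alpha^{-1}J_{\bd'}(\pibar(\lambda'))\subseteq\alpha^{-1}J_{\bd'}(\pibar(\mu)).\qedhere$$
\end{proof}

\begin{thm}\label{thm:general}
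For any $n$, $p$ and $\rhobar$, the representation $\pibar(\rhobar)$ contains $\pibar(\lambda(\rhobar))$. The cuspidal support of each constituent of the quotient has at least two periodic members on a common line, counted with multiplicity. In particular, if $\rhobar$ has weight at most one on every line, then
$$\pibar(\rhobar)=\pibar(\lambda(\rhobar)).$$
\end{thm}
\begin{proof}
By Lemma~\ref{lem:product} we may work on one line. The inclusion follows from Lemma~\ref{lem:minimal}; let $C$ be the quotient. By Proposition~\ref{prop:flags} and Lemma~\ref{lem:compare}, $D_\bd(C^*)=0$ for all $\bd$ as in Lemma~\ref{lem:one}.

Suppose that a constituent $\tau$ of $C^*$ has at most one periodic member in its cuspidal support. By (b), $\tau$ embeds in a product of cuspidals $\kappa_1\times\dots\times\kappa_s$ in which $\kappa_2,\dots,\kappa_s$ are not periodic. Let $d_i$ be the supercuspidal support of $\kappa_i$. Then $\bd$ is as in Lemma~\ref{lem:one}, but $D_\bd(\tau)\ne0$ by (a), a contradiction.
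\end{proof}

For $n=e=2$ this recovers Theorem 2.3 of~\cite{H1}. Note also that when $q\not\equiv1$ mod $p$ no character is periodic. In that case $\pibar(\rhobar)$ and $\pibar(\lambda(\rhobar))$ have the same Jacquet module for the Borel subgroup, whatever $n$ and $\rhobar$ may be.

\section{Weight at least two}

On a representation of dimension vector $\delta$, the operator $X_i$ is a scalar $u_i$, and $Z$ is a scalar $z$.

\begin{lemma}\label{lem:coords}
The completion of $\fZ_e$ at the point $\delta$ is topologically generated over $W$ by the $u_i$ and $z$.
\end{lemma}
\begin{proof}
The $u_i$ lie in the completion by Hensel's lemma, applied to the characteristic polynomial of $\Phi$. So does $z=\pm\det Y$, which is a power series in the coefficients of the characteristic polynomial of $\gamma-1$. Conversely, consider
$$R=W[[u_i,y_i]]\big/\big(y_i(1+u_{i+1}-h(z)(1+u_i))\big),\qquad z=\textstyle\prod y_i.$$
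This ring carries the representation $X_i=u_i$, $Y_i=y_i$. The value on it of any $f\in\fZ_e$ is invariant under the diagonal torus of $\GL_e$, so it is a power series in the $u_i$ and $z$. Every $\OO$-point of the completion comes from a point of $R$, after rescaling the basis. As the completion is reduced and flat over $W$, the function $f$ equals this power series.
\end{proof}

For a tangent vector $v$ to a complete local $k$-algebra, let $I_v$ be the kernel of the corresponding map to the dual numbers. Suppose that the coordinates of two distinct $\OO$-points of a complete local $W$-algebra differ by $\unif^b\tilde v$, where $\tilde v$ has nonzero reduction $v$. The functions on the two points generate the ring $\{(x,y)\in\OO^2:x\equiv y\bmod\unif^b\}$, whose reduction is the quotient by $I_v$. We call $v$ the \emph{direction} of the pair; for two characters it is the class $\sigma(\chi_1,\chi_2)$ of~\cite{H1}, section 3. Thus if two flags of shape $\bd$ in a multiplicity free $M$ have direction $v$, then $J_\bd(M)\subseteq I_v$, with equality if there are no other flags of that shape.

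Fix a primitive $p$th root of unity $\xi$. Let $\eta$ be the value of $Y$ at $\gamma=\xi$, and put $\zeta=\eta^e$. Then $h(\zeta)=1$ because $Q/\epsilon\equiv1$ mod $p$, and $\zeta$ divides $p$ because $e$ divides $p-1$.

\begin{thm}\label{thm:sharp}
Among the $\rhobar$ with a given semisimplification, $\pibar(\rhobar)$ depends only on $\lambda(\rhobar)$ if, and only if, the weight on every line is at most one.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:general}. For the other, Lemma~\ref{lem:product} lets us work on one line, with dimension vector $2\delta+\beta$. Put $\bd=(\delta,\delta,\beta)$, and let $u_i,z$ refer to the first factor. We compare two representations with $\Ybar=0$; they have the same multisegment.

First let $\Xbar=0$. Let $U$ and $U'$ have dimension vector $\delta$ and $X=0$, with all $Y_i=\eta$ on $U$ and $Y=0$ on $U'$. Let $U''$ have dimension vector $\beta$, with $Y=0$ and $X$ diagonal with distinct nonzero entries in $\unif\OO$. Then $U\oplus U'\oplus U''$ is a multiplicity free lift. The flags with graded pieces $(U,U',U'')$ and $(U',U,U'')$ differ only in the $z$-coordinates of the first two factors. Hence $z\notin J_\bd(\pibar(\rhobar))$.

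Now let $\Xbar_0$ be a single Jordan block. In any lift we have $M_0\cong\OO[X]/(P)$ for a monic $P$. For any flag, the line $M^1_0$ is spanned by the monic polynomial $P(X)/(X-u_0)$. Apply $Z_0$, which is divisible by $\unif$, and take the top coefficient. This expresses $z$ as a polynomial in $u_0$ whose coefficients lie in $\unif\OO$ and do not depend on the flag. By Proposition~\ref{prop:flags}, $z\in J_\bd(\pibar(\rhobar))$.
\end{proof}

\section{Twice a line}

In this section $\Mbar$ has dimension vector $2\delta$. Put $\lambda=\lambda(\rhobar)$, and write $J$ for $J_{(\delta,\delta)}$. On a flag, the values of $u_i$ on the two graded pieces add up to $\tr X_i\in\unif\OO$, and similarly for $z$. We may therefore eliminate the second factor and regard $J$ as an ideal of $k[[u_0,\dots,u_{e-1},z]]$. We write tangent vectors as $v=(a_0,\dots,a_{e-1};c)$.

Call the edge from $i$ to $i+1$ \emph{regular} if $\Ybar_i$ is bijective. As $\Ybar$ is nilpotent, some edge is not regular, so the regular edges join the vertices into disjoint \emph{strings} $\{i,\dots,j\}$. Let $\mathcal T$ be the space of $v$ satisfying
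\begin{equation}\label{eq:T}
c\Xbar_i=a_i\Zbar_i\ \text{ for all }i,\qquad a_{i+1}=a_i+h'(0)c\ \text{ on regular edges}.
\end{equation}

\begin{lemma}\label{lem:upper}
A multiplicity free lift $M$ that is not unipotent has at most two flags of shape $(\delta,\delta)$. If it has two, their direction lies in $\mathcal T$.
\end{lemma}
\begin{proof}
Either $M_K$ is irreducible, or it has an irreducible constituent of dimension vector $\delta$, which must be one of the two graded pieces. So there are at most two flags, and if there are two then $M_K=U\oplus U'$. Let $(u_i,z)$ and $(u'_i,z')$ be the coordinates of the summands. Checking on each summand, we find
\begin{equation}\label{eq:cross}
(z-z')(X_i-u'_i)=(u_i-u'_i)(Z_i-z').
\end{equation}
Dividing by a greatest common divisor of the differences of coordinates, and reducing, gives the first condition. On a regular edge~\eqref{eq:rel} gives $1+u_{i+1}=h(z)(1+u_i)$ for both summands. The second condition is the linearization of this.
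\end{proof}

\begin{lemma}\label{lem:horizontal}
If $v\in\mathcal T$ has $c=0$, then $J(\pibar(\lambda))\subseteq I_v$.
\end{lemma}
\begin{proof}
By linearity we may assume that $v$ is the indicator vector of a string $\{i,\dots,j\}$ on which $\Zbar$ vanishes. Fix a graded Jordan basis for $\Ybar$. We choose one basis vector in each of the degrees $j+1,\dots,i+e-1$, so that their span is $\Ybar$-stable and contains $\Ybar\,\Mbar_j$.

First take the basis vectors spanning the nonzero spaces among $\Ybar\,\Mbar_j,\Ybar^2\Mbar_j,\dots$. These spaces are lines, and they stop before degree $i+e$ because $\Zbar_j=0$. Fill the remaining degrees from the top down. In degree $i+e-1$ some basis vector is killed by $\Ybar$. In a lower degree, the two basis vectors cannot both map to the vector that was rejected in the next degree.

Adding either of the two chains of basis vectors along the string gives a sum of initial pieces of Jordan blocks, of dimension vector $\delta$. We get two flags in a multiplicity free unipotent representation of type $\lambda$. Both have $z=0$, and their coordinates agree off the string. Along the string, the difference of coordinates is multiplied at each step by $h(0)\equiv1$. So their direction is $v$.
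\end{proof}

\begin{lemma}\label{lem:vertical}
If $\Xbar_i\in k\Zbar_i$ for all $i$, then some lift as in Lemma~\ref{lem:upper} has two flags whose direction has $c\ne0$.
\end{lemma}
\begin{proof}
We first lift $\Ybar$ so that $Y_i$ has rank at most one on the edges that are not regular, and $\tr Z_0=\zeta$. Write each such $Y_i$ as a column times a row. Then $\tr Z_0$ is a polynomial in these vectors and in the remaining $Y_i$. It is nonzero modulo $p$, and vanishes at a point representing $\Ybar$. Choose a line through this point on which it is not identically zero, and lift the line. Weierstrass preparation then gives a lift of the point with $\tr Z_0=\zeta$.

Each $Z_i$ has eigenvalues $\zeta$ and $0$; let $U$ and $U'$ be the corresponding graded eigenspaces in $M_K$. On edges that are not regular, $Y_i$ kills $U'_i$. At the first vertex $i$ of each string, put $X_i=b_i(Z_i-\zeta)$, with $b_i\in\OO$ chosen so that this lifts $\Xbar_i$. Along the string, define $X$ by~\eqref{eq:rel}. Then $X$ is integral, lifts $\Xbar$, and preserves $U'$. It vanishes on $U$, since $h(\zeta)=1$. So~\eqref{eq:rel} also holds on the remaining edges, and we have a lift $M$ with $M_K=U\oplus U'$. The eigenvalues of $X$ on $U'$ have the form $h(0)^j(1-b_i\zeta)-1$, and so are divisible by $\zeta$. The values of $z$ differ by $\zeta$, so $c\ne0$.
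\end{proof}

\begin{thm}\label{thm:two}
Suppose that $\rhobar^{\rm ss}$ is twice a line.
\begin{enumerate}
\item If $\Xbar_i\notin k\Zbar_i$ for some $i$, then $\pibar(\rhobar)=\pibar(\lambda)$.
\item Otherwise~\eqref{eq:T} has a solution $v$ with $c=1$, and $\pibar(\rhobar)/\pibar(\lambda)$ is irreducible. For any such $v$, the representation $\pibar(\rhobar)$ is the unique essentially AIG representation with
$$J(\pibar(\rhobar))=J(\pibar(\lambda))\cap I_v$$
whose Jacquet ideals for the other sequences of nonzero vectors are those of $\pibar(\lambda)$.
\end{enumerate}
In case {\rm(2)}, $\pibar(\rhobar')\cong\pibar(\rhobar)$ implies $\rhobar'\cong\rhobar$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:general}, each constituent of the quotient is nongeneric, with cuspidal support two cuspidals of dimension vector $\delta$. So $D_\bd$ is nonzero on it exactly when $\bd=(\delta,\delta)$. It remains to compute $J$, which we do by Proposition~\ref{prop:flags}.

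A unipotent lift has type $\mu\ge\lambda$, so it contributes nothing new, by Lemma~\ref{lem:monotone}. Nor does a lift with at most one flag. The other lifts contribute ideals $I_v$ with $v\in\mathcal T$. In case (1) all such $v$ have $c=0$, and Lemma~\ref{lem:horizontal} applies. In case (2) some $v$ with $c=1$ occurs, by Lemma~\ref{lem:vertical}. Any two such $v$ differ by a vector to which Lemma~\ref{lem:horizontal} applies, and the formula follows. Since $z$ lies in $J(\pibar(\lambda))$ but not in $I_v$, the codimension goes up by exactly one. By Lemma~\ref{lem:compare} the quotient is irreducible.

For the last claim, $\pibar(\rhobar)$ determines $\rhobar^{\rm ss}$, and case (2) is characterized by $z\notin J(\pibar(\rhobar))$. Then $J(\pibar(\lambda))=J(\pibar(\rhobar))+(z)$, so we recover $\pibar(\lambda)$. By Theorem~\ref{thm:rigid} we recover $\lambda$, that is, the pair $(\Mbar,\Ybar)$. If $\Zbar_i=0$, then $\Xbar_i=0$. If $\Zbar_i\ne0$, then every flag in a unipotent $V$ of type $\lambda$ has $V^1_i=\ker Z_i$, so $u_i\in J(\pibar(\lambda))$. Hence $a_i$ is the unique scalar with $u_i-a_iz\in J(\pibar(\rhobar))$, and we recover $\Xbar_i=a_i\Zbar_i$.
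\end{proof}

Take $n=2$, $q\equiv1$ mod $p$, and $\rhobar^{\rm ss}$ trivial. Tangent vectors are then elements of the plane $H=\Hom(F^\times,k)=H^1(G_F,k)$ of continuous homomorphisms. If $\rhobar$ is nonsplit of class $v$, the theorem gives $J=I_v$. If $\rhobar$ is split, $J$ is the square of the maximal ideal. For odd $p$ this is Theorem 4.8 of~\cite{H1}. For $p=2$ it becomes the following.

\begin{cor}\label{cor:p2}
Let $n=p=2$ and let $\rhobar^{\rm ss}$ be trivial. Then $\pibar(\rhobar)$ is the unique essentially AIG representation whose quotient by its cuspidal socle $\pibar^{\gen}$ is the space of functions
$$g\mapsto b+v(\det g),\qquad b\in k,\ v\in H(\rhobar).$$
Here $H(\rhobar)$ is the line spanned by the class of $\rhobar$ if $\rhobar$ is nonsplit, and is $H$ if $\rhobar$ is split. The lengths are three and four respectively.
\end{cor}
\begin{proof}
As $q\equiv-1$ mod $2$, the constituents of $1\times1$ are the cuspidal representation $\pibar^{\gen}$ and two trivial characters. So for any essentially AIG $\pi$ with this socle, $C=\pi/\pibar^{\gen}$ has trivial constituents. Unipotent subgroups are unions of pro-$\ell$ groups, so they act trivially on $C$, and the action factors through $\det$. Hence $C^*=D_{(1,1)}(\pi^*)$, and $C$ is the space of functions of $\det g$ killed by $J(\pi)$. Now use the values of $J$ above, and Lemma~\ref{lem:compare} for uniqueness.
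\end{proof}

\section{The remaining case for $\GL_3$}

Finally suppose that $e=1$ and $\dim\Mbar=3$, so that $X=\Phi-1$ and $Y=\gamma-1$. Let $N$ be the largest power of $p$ dividing $Q-1$. The completion of $\fZ_1\otimes k$ is $S=k[[X,Y]]/(Y^N)$; let $\mathfrak n$ be its maximal ideal. We now write $J$ for $J_{(1,1,1)}$, an ideal of $S^{\hat\otimes3}$. By (a) and (b), an irreducible representation with our supercuspidal support is generic unless its cuspidal support has three members. So by Lemma~\ref{lem:compare}, $J$ alone determines an essentially AIG representation.

For an ideal $I\subset S$ of colength three, let $\mathcal J(I)$ be the ideal of $S^{\hat\otimes3}$ generated by the three copies of $I$ and by the elementary symmetric functions of $f\otimes1\otimes1$, $1\otimes f\otimes1$, $1\otimes1\otimes f$, for $f\in\mathfrak n$. The quotient is the $S_3$-closure of $S/I$. Bhargava and Satriano prove that the $S_3$-closure of a locally free algebra of rank three commutes with base change and is locally free of rank six~\cite{BSa}.

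\begin{lemma}\label{lem:cubic}
Suppose that $\Xbar$ and $\Ybar$ commute, so that $\Mbar$ is an $S$-module. As $M$ runs over the lifts for which $M_K$ is a sum of three distinct characters, $J(M)$ runs over the $\mathcal J(I)$ with $I\subseteq\Ann\Mbar$ of colength three.
\end{lemma}
\begin{proof}
Given $M$, let $R\subseteq\OO^3$ be the algebra generated by $X$ and $Y$. Then $R\otimes k=S/I$ with $I\subseteq\Ann\Mbar$. The ring $B_{(1,1,1)}(M)$ of functions on the six flags is a quotient of the $S_3$-closure of $R$. Comparing ranks, the two are equal, so $J(M)=\mathcal J(I)$.

Conversely, let $I$ be given. We first lift $S/I$ to such an $R$.
\begin{itemize}
\item If $Y$ generates $S/I$, then $N\ge3$. Take $R=\OO[\gamma]/\prod(\gamma-\xi_i)$ for three distinct $N$th roots of unity $\xi_i$, and lift $X$ arbitrarily.
\item If $I=\mathfrak n^2$, take the characters $(X,Y)=(0,0)$, $(p,0)$, $(0,\xi-1)$.
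\item Otherwise $I=(X^3,Y-\overline bX^2)$, with $b\in\OO$ zero or a unit. Take $R=\OO[X]/(X^3-x^2X)$ and $Y=b(X^2-x^2)$, where $x=p$ if $b=0$, and $bx^2=1-\xi$ if not.
\end{itemize}
An $S/I$-module of length three is isomorphic to $S/I$, to its dual, to $k\oplus S/I_1$ with $I_1\supset I$ of colength two, or to $k^3$. The first two are the reductions of $R$ and of its dual. The others arise from $S/I$ by splitting a filtration. To realize this, let $P$ be the preimage of a submodule $\overline P$ of the reduction of an $R$-lattice $M$. After adjoining $\sqrt\unif$, the lattice $P+\sqrt\unif M$ has reduction $\overline P\oplus\Mbar/\overline P$.
\end{proof}

\begin{thm}\label{thm:three}
Suppose that $e=1$ and $\dim\Mbar=3$.
\begin{enumerate}
\item If $\Xbar$ and $\Ybar$ commute, then $J(\pibar(\rhobar))=\bigcap\mathcal J(I)$, where $I$ runs over the ideals of colength three contained in $\Ann\Mbar$.
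\item Otherwise $p=N=2$ and $\Mbar$ is uniserial. Let $v$ and $v'$ be the classes of its two-dimensional subrepresentation and quotient. Then $J(\pibar(\rhobar))=I_{(v,-v,0)}\cap I_{(0,v',-v')}$.
\end{enumerate}
\end{thm}
\begin{proof}
A multiplicity free lift with more than one complete flag is either a sum of three characters, or has segments $(\chi\omega,\chi)$ and $(\chi')$. In the second case the flags have graded pieces
$$(\chi',\chi\omega,\chi),\qquad(\chi\omega,\chi',\chi),\qquad(\chi\omega,\chi,\chi').$$
Consecutive ones have directions of the form $(v,-v,0)$ and $(0,v',-v')$. These are independent, so comparing colengths gives $J(M)=I_{(v,-v,0)}\cap I_{(0,v',-v')}$. If $\Mbar$ is uniserial, then~\eqref{eq:cross}, applied to a sublattice and a quotient of rank two, shows that $v$ and $v'$ are the classes named in (2).

In case (1) it remains, by Lemma~\ref{lem:cubic}, to see that these lifts add nothing. If $I\subseteq I_v\cap I_{v'}$, then $\mathcal J(I)\subseteq J(M)$, by inspection of the generators. We may take $I=\Ann\Mbar$ if $\Mbar$ is uniserial, and $I=\mathfrak n^2\subseteq\Ann\Mbar$ if not.

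In case (2) we have $\overline\gamma^{Q-1}\ne1$, so $\Ybar^N\ne0$. Thus $N=2$, and $\Ybar$ is a single Jordan block. No lift is a sum of characters. For a lift of the second kind, take $M=\OO[\gamma]/((\gamma-1)^2(\gamma+1))$ with $\Phi(g(\gamma))=g(\gamma^Q)w$, where $w$ lifts $\overline\Phi(1)$.
\end{proof}

\begin{cor}
Let $e_0$ be the order of $q$ modulo $p$. Lemma~\ref{lem:product} and Theorems~\ref{thm:general}, \ref{thm:two} and~\ref{thm:three} determine $\pibar(\rhobar)$ for every $\rhobar$ of dimension $n\le\max(3,2e_0)$, and for every $\rhobar$ whose constituents have multiplicity at most two.
\end{cor}
\begin{proof}
Consider a line on which $\rhobar$ has weight at least two. If all multiplicities are at most two, the dimension vector is $2\delta$. In general, taking determinants in $\sbar\otimes\overline\omega^e\cong\sbar$ shows that $e_0$ divides $en_0$, so $n\ge2en_0\ge2e_0$. If $n\le2e_0$, the dimension vector is therefore again $2\delta$. If $n\le3$, then $e=n_0=1$, and it is $2\delta$ or $3\delta$.
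\end{proof}

\end{document}
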